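\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Nat}{\mathbb{N}}
\newcommand{\nat}{\mathsf{Nat}}
\newcommand{\abs}[2]{\lambda {#1}\, .\, {#2}}
\newcommand{\Abs}[2]{\Lambda {#1}\, .\, {#2}}
\newcommand{\all}[2]{\forall {#1} . {#2}}
\newcommand{\pair}[2]{\langle {#1},{#2}\rangle}
\newcommand{\inst}[1]{\{{#1}\}}
\newcommand{\num}[1]{\underline{#1}}
\newcommand{\lev}{\operatorname{lev}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\tow}{\operatorname{tow}}
\newcommand{\ret}{\mathrel{\lhd}}
\newcommand{\cd}{{\downarrow}}
\newcommand{\sem}[1]{[\![{#1}]\!]}
\newcommand{\B}{\mathsf{B}}
\newcommand{\true}{\mathsf{true}}
\newcommand{\false}{\mathsf{false}}
\newcommand{\Pk}{\mathsf{P}}
\newcommand{\Cnt}{\mathsf{Cnt}}
\newcommand{\Ri}{\mathsf{Ri}}
\newcommand{\cond}{\mathsf{cond}}
\newcommand{\diag}{\mathsf{diag}}
\newcommand{\run}{\mathsf{run}}
\newcommand{\step}{\mathsf{step}}
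\newcommand{\suc}{\mathsf{suc}}
\newcommand{\cT}{\mathfrak{T}}
\newcommand{\cS}{\mathfrak{S}}
\newcommand{\cR}{\mathfrak{R}}
\newcommand{\cE}{\mathfrak{E}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{definition}{Definition}

\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}

\begin{document}

\title{A Classification of Stratified Fragments\\ of Second-Order Lambda Calculus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\allowdisplaybreaks

\begin{abstract}
  Fragments of stratified System $F$ are classified by the type
  instantiations they permit. A quantifier may always be instantiated
  by a variable, or by a type without variables of the quantifier's
  level; to this we add an arbitrary set of quantifier-free instances.
  The terms from numerals of level $k$ to numerals of level $0$ then
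  define either just the functions of the simply typed calculus, or
  exactly the functions computable in $c$-fold iterated tower time.
  Here $c$ counts the levels below $k$ at which some instance has a
  variable of that level to the left of an arrow. The case $c=0$
  extends the characterization of the elementary functions by Aehlig
  and Johannsen to all levels and to interleaved quantifiers, and gives
  a version without product types. We also obtain the exact strength of
  each level of Leivant's stratified calculus. For added instances with
  quantifiers the dichotomy is shown to fail.
\end{abstract}

\section{Introduction and Related Work}

One way to describe a complexity class without mentioning resources is
to restrict the polymorphism of second-order lambda calculus, or
System $F$ \cite{gir71,rey74}. Leivant~\cite{leiv91} assigned levels to
types and let every quantifier range over types of bounded level. Taken
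together, his finite levels define the class $\cE_4$ of the
Grzegorczyk hierarchy. Danner and Leivant~\cite{danlei99} reached the
primitive recursive functions with transfinite levels.

Aehlig and Johannsen~\cite{aehjoh05} found a fragment in which the
terms of type $\nat_1\to\dots\to\nat_1\to\nat_0$ define exactly the
class $\cE_3$ of elementary functions. Their result uses two levels of
quantifiers, which may not be interleaved. It also uses primitive
products: a quantifier is instantiated by a closed type or, at level
$0$, by a product of variables. They expected subtraction to be
undefinable without this last provision.

Here we determine what happens under any choice of quantifier-free
instances, at any number of levels, with interleaving allowed. The
condition that separates $\cE_3$ from larger classes is strict
positivity. As long as no instance for a variable of level $n$ contains
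a variable of level $n$ to the left of an arrow, only elementary
functions are definable. Every level below that of the inputs at which
a single quantifier-free instance violates this condition adds exactly
one iteration of the tower function to the running time. In particular
Leivant's calculus defines, from $\nat_1$ to $\nat_0$, the functional
version of the class \textsc{Tower} of Schmitz~\cite{schm16}. To our
knowledge the individual levels of that calculus had not been
determined.

The classification also settles the role of products. Subtraction is
indeed undefinable in the fragment of \cite{aehjoh05} without them, and
with two levels no product-free choice of instances gives $\cE_3$. With
three levels, the single additional instance
$\alpha_1:=\beta_0\to\alpha_1$ does. Our upper bounds hold for
instances with quantifiers as well. The lower bounds do not, and we end
with an instance that produces a class outside the classification.

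Among related systems, the closest is the pure type system of Sokolov
and Kuklev~\cite{sokkuk26}, whose sorts are the ranks of types. It
represents all elementary functions, but the type of the input must
depend on the function. In our systems, as in \cite{aehjoh05}, the type
is fixed. Atomic polymorphism defines the extended polynomials
\cite{fervas19}, and characterizations of $\cE_3$ by linear logic are
given in \cite{gir98,danjoi03}.

Several of our tools are known. Counting at high types goes back to
Statman~\cite{stat79}; see also Mairson~\cite{mair92} and the counting
modules of Jones~\cite{jones01}. We carry out such a construction
inside the calculus, by iteration on an existential type
\cite{mitplo88}, and verify it by Reynolds' relational method
\cite{rey83}. The upper bounds combine normalization level by level, as
in \cite{leiv91}, with a rank that instantiation cannot raise, as in
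\cite{aehjoh05}. For the weakest fragments we use monomorphization.
Lutze, Schuster and Brachth\"auser~\cite{lutze25} treat this technique
for higher-rank types, and observe that existential types allow a form
of polymorphic recursion that obstructs it.

\section{Definitions}

Put $2_0(y)=y$, $2_{\ell+1}(y)=2^{2_\ell(y)}$ and $\tow(y)=2_y(1)$, and
let $\tow^c$ be the $c$-th iterate of $\tow$. The class $\cT_c$
consists of the number-theoretic functions $f(\vec a)$ that a Turing
machine computes in time
\begin{equation}\label{eq-bound}
  \tow^c\bigl(2_\ell(\textstyle\sum\vec a)\bigr)
  \qquad\text{for some fixed }\ell .
\end{equation}
Thus $\cT_0=\cE_3$, the predicates in $\cT_1$ form the class
\textsc{Tower}, and $\bigcup_c\cT_c=\cE_4$; see \cite{schm16}. For
$c\ge1$ we have $2_\ell(\tow^c(y))\le\tow^c(y+\ell)$. Hence, for every
$c$, an elementary function of a bound \eqref{eq-bound} is majorized by
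another such bound.

\paragraph{The system.}
There are infinitely many type variables $\alpha_n,\beta_n,\dots$ of
each level $n\in\Nat$. Types and terms are given by
\begin{align*}
  \sigma,\tau &::= \alpha_n \mid \sigma\to\tau \mid \sigma\times\tau
     \mid \all{\alpha_n}{\tau},\\
  r,t &::= x \mid \abs{x^\sigma}{r} \mid \pair rt \mid \Abs{\alpha_n}{r}
     \mid rt \mid r\mathsf L \mid r\mathsf R \mid r\inst\sigma .
\end{align*}
The level of a type is defined by $\lev\alpha_n=n$,
$\lev(\sigma\to\tau)=\lev(\sigma\times\tau)=\max(\lev\sigma,\lev\tau)$
and $\lev(\all{\alpha_n}\tau)=\max(n+1,\lev\tau)$. Arrows and products
have their usual typing rules, and the quantifier rules are
\[
  \frac{\Gamma\vdash r:\tau}
       {\Gamma\vdash\Abs{\alpha_n}r:\all{\alpha_n}\tau}
  \;(\alpha_n\notin\mathsf{FV}(\Gamma))
  \qquad
  \frac{\Gamma\vdash r:\all{\alpha_n}\tau}
       {\Gamma\vdash r\inst\sigma:\tau[\alpha_n:=\sigma]}
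  \;(\lev\sigma\le n).
\]
The second rule \emph{uses the instance} $(n,\sigma)$, and we call $n$
the level of this instance. All terms are assumed to be well typed.

\begin{definition}
  An instance $(n,\sigma)$ is \emph{static} if $\sigma$ is a variable
  or contains no variable of level $n$. It is \emph{wild} if $\sigma$
  has a subtype $\rho\to\tau$ with a variable of level $n$ in $\rho$,
  and \emph{tame} otherwise. A \emph{discipline} is a set $D$ of
  instances that contains all static ones and is closed under
  level-preserving renaming of variables.
\end{definition}

Static instances are tame. We call a level of $D$ \emph{static} if all
its instances are static, and \emph{wild} if one of them is wild. The
level is \emph{plain} if its kind is witnessed without quantifiers:
either it is static, or it is not wild and has a quantifier-free
non-static instance, or it has a quantifier-free wild instance. Level
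$0$ is always plain. So is every level of a discipline obtained by
adding quantifier-free instances to the static ones.

The discipline of all instances gives Leivant's calculus with products.
The typing derivations of \cite{aehjoh05} are terms in our sense, and
they use only tame instances.

\paragraph{Reductions.}
The terms $\abs{x^\sigma}r$, $\pair rt$ and $\Abs\alpha r$ are
\emph{introductions}. An \emph{elimination} is a term $re$, where $e$ is
a term, $\mathsf L$, $\mathsf R$ or $\inst\sigma$. It is a \emph{redex}
if $r$ is an introduction, and redexes are contracted as usual, anywhere
in a term. Substituting a type of level at most $n$ for $\alpha_n$ does
not raise levels. Therefore reduction preserves typing, and the type of
$re$ has at most the level of the type of $r$. As in System $F$ with
pairs, reduction is confluent and strongly normalizing. We do not
require reducts to stay within a given discipline.

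\paragraph{Statement of the main result.}
Let $\tau^*=(\tau\to\tau)\to\tau\to\tau$ and
$\nat_n=\all{\alpha_n}{\alpha_n^*}$. We write $\num a$ for the Church
numeral of $a$ at any of these types. A closed term $t$
\emph{represents} $f$ if $t\,\num{\vec a}$ reduces to $\num{f(\vec a)}$
for all $\vec a$. Let $\cR_k(D)$ be the class of functions represented
by terms of type $\nat_k\to\dots\to\nat_k\to\nat_0$ that use only
instances from $D$.

Fix a variable $o$ of level $0$. Let $\cS$ be the class of functions
represented in simply typed lambda calculus at a type
$A^*\to\dots\to A^*\to o^*$, where $A$ is built from $o$ by arrows and
may depend on the function. This class is studied in
\cite{forlei83,nguy19}. It is known not to contain subtraction; the
argument is recalled in Lemma~\ref{lem-finite}.

\begin{theorem}\label{thm-main}
  Let $D$ be a discipline, let $k\ge1$, and let $c$ be the number of
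  wild levels of $D$ below $k$.
  \begin{enumerate}
  \item In all cases $\cR_k(D)\subseteq\cT_c$.
  \item If all levels below $k$ are static, then $\cR_k(D)=\cS$.
  \item If all levels below $k$ are plain and at least one is not
    static, then $\cR_k(D)=\cT_c$.
  \end{enumerate}
  The same holds for the calculus without product types.
\end{theorem}

\paragraph{Notation.}
We put $\neg A=A\to o$ and $\B=o\to o\to o$. The \emph{truth values} are
the two projections $\true,\false:\B$, and Boolean connectives and
conditionals are defined on them in the usual way. A type \emph{ends in
$o$} if it has the form $A_1\to\dots\to A_\ell\to o$. For a type
$\sigma(\alpha)$ we write $\sigma(A)$ for $\sigma[\alpha:=A]$, and
$\sigma^d$ for the $d$-th iterate of this operation. Type annotations
are mostly omitted.

\section{Completeness}

Fix $D$ and $k\ge1$. We work in the context
$\vec x:\nat_k,\ s:o\to o,\ z:o$. To represent $f$ it suffices to find a
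term of type $o$ that reduces to $s^{f(\vec a)}z$ when the numerals
$\num{\vec a}$ are substituted for $\vec x$.

We check this in the set-theoretic model. Let $U_n=V_{\kappa_n}$ be
stages of the cumulative hierarchy, where the $\kappa_n$ are uncountable
regular cardinals with $\kappa_{n+1}>|U_n|$. Variables of level $n$
range over $U_n$, arrows denote full function spaces, and
$\forall\alpha_n$ denotes a product indexed by $U_n$. By regularity a
type of level $n$ denotes a member of $U_n$, so every term has a value,
and reduction preserves it. We interpret $o$ by $\Nat$, $s$ by the
successor, $z$ by zero and $\vec x$ by $\num{\vec a}$. The normal terms
of type $o$ over $s$ and $z$ are the $s^iz$. So we only need a term of
type $o$ with \emph{value} $f(\vec a)$. Equations in this section are
equations between values.

Products are used freely, also for the product-free version of the
theorem. Currying turns every type into a list of product-free types and
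every term into a list of terms. It preserves conversion, provided each
type used as an instance becomes a list of length one. This will be the
case: apart from the given instances of $D$, we instantiate only by
variables and by types that end in $o$. Static instances remain static
under currying.

\paragraph{Retracts.}
We write $A\ret A'$ if there are terms $e:A\to A'$ and $p:A'\to A$ with
$p\circ e=\mathrm{id}$. There is then a cast
\[
  \cd u:=\abs{g}{p\circ u(e\circ g\circ p)\circ e}
\]
from $A'^*$ to $A^*$, and $\cd\num i=\num i$. Besides the isomorphisms
$\cong$ that curry and rearrange products, we use three facts.
\begin{itemize}
\item[(R1)] The relation $\ret$ is reflexive and transitive, and $\to$
  and $\times$ preserve it in both arguments.
\item[(R2)] If there is a term of type $C$, then $A\ret C\times A$ and
  $A\ret C\to A$.
\item[(R3)] If $A$ ends in $o$, then $A\ret\neg\neg A$ and
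  $A\times A\ret\B\to A$.
\end{itemize}
For the first part of (R3), take $ey=\abs{g}{gy}$ and
$p\varphi=\abs{\vec v}{\varphi(\abs y{y\vec v})}$. For the second, take
$e\pair y{y'}=\abs{b\vec v}{b(y\vec v)(y'\vec v)}$ and
$pg=\pair{g\,\true}{g\,\false}$.

\begin{lemma}\label{lem-ground}
  Let $O_0=o$ and $O_{i+1}=O_i\to O_i$. Every quantifier-free type in
  $o$ is a retract of $O_i$ for all large $i$. If $\sigma(\alpha)$ is a
  quantifier-free type in $\alpha$ alone that contains an arrow, then
  $O_i\ret\sigma^i(o)$.
\end{lemma}
\begin{proof}
  We have $O_i\ret O_{i+1}$ and $\B\ret O_2$, and hence
  $O_i\times O_i\ret\B\to O_i\ret O_{i+1}$ for $i\ge2$. The first claim
  follows by induction on the type. By (R2), $O_i\ret\tau(O_i)$ for
  every quantifier-free $\tau$ in $\alpha$ alone. The type $\sigma$ is a
  product of one or more factors, one of which is an arrow type. So
  $O_{i+1}\ret\sigma(O_i)$, and the second claim follows by (R1).
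\end{proof}

\paragraph{Packages.}
A term contains only finitely many types, but we need types that grow
with the input. We hide them under an existential quantifier.

Fix a level $n<k$ and a variable $\alpha\ne o$ of level $n$. A
\emph{parameter} is a type of level at most $n$ with no free variable
other than $o$. \emph{Simple types} are built from $\alpha$ and
parameters by $\to$ and $\times$. \emph{Simple terms} are built by the
rules for $\to$ and $\times$, at simple types, from variables, from terms
of parameter type that do not involve $\alpha$, and from the terms
$x_i\inst\tau$ with $\tau$ simple. The instances $(k,\tau)$ are static
because $n<k$.

A relation $R\subseteq X\times Y$ extends to a relation
$\tau(R)\subseteq\tau(X)\times\tau(Y)$ for each simple type
$\tau(\alpha)$. It is equality at parameters and componentwise at
products, and two functions are related if they take related arguments
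to related results. A numeral is related to itself at every type
$\tau^*$. Hence induction on simple terms gives the \emph{abstraction
property}: the values of a simple term at $\alpha=X$ and at $\alpha=Y$
are related, if those of its free variables are.

Call a simple type $\sigma$ \emph{usable} if from any
$r:\all{\alpha_n}\tau$ one can form, with instances from $D$, a term that
reduces to $r\inst\sigma$. The type $o$ is usable, and so is every
parameter if $n\ge1$. If $(n,\sigma_0)\in D$ is quantifier-free, we
obtain a usable type $\sigma(\alpha)$ by replacing its variables of level
$n$ by $\alpha$ and all others by $o$. Indeed, we may assume that its
variables $\vec\beta$ are fresh, and apply
$\Abs{\vec\beta}{r\inst{\sigma_0}}$ to the variables $\alpha$ and $o$. We
call $\sigma$ the \emph{shape} of the instance. By the same device,
$\sigma(\rho)$ is usable whenever $\sigma(\alpha)$ and $\rho$ are.

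A \emph{structure} for a simple type $M(\alpha)$ is a pair $(X,\mu)$ with
$X\in U_n$ and $\mu\in M(X)$. The type of \emph{packages} for $M$ is
\[
  \Pk_M:=\neg\,\all\alpha{\neg M(\alpha)} .
\]
It has level $n+1$, and $o$ is its only free variable. A package
\emph{realizes} $(X,\mu)$ if it is the map $\kappa\mapsto\kappa_Y\,\mu'$
for some structure $(Y,\mu')$ such that $M(R)$ relates $\mu$ to $\mu'$
for some $R\subseteq X\times Y$. The next lemma lets us treat a retract
of a usable type as if it were usable.

\begin{lemma}\label{lem-pack}
  Let $M$, $N$ and $F$ be simple types.
  \begin{enumerate}
  \item If $v:M(\alpha)\to o$ is a simple term and $P$ realizes
    $(X,\mu)$, then $P(\Abs\alpha v)=v\mu$.
  \item Let $v:M(\alpha)\to N(F(\alpha))$ be a simple term and let
    $\sigma$ be usable. Let $e_\mu:F\to\sigma$ and $p_\mu:\sigma\to F$
    be simple terms with a free variable $\mu:M$. There is a term
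    $\step:\Pk_M\to\Pk_N$ with the following property. If $P$ realizes
    $(X,\mu)$ and $p_\mu\circ e_\mu$ is the identity of $F(X)$, then
    $\step\,P$ realizes $(F(X),v\mu)$.
  \item If a parameter $A$ is a retract of a usable parameter and
    $v:M(A)$ is a term, then some term realizes $(A,v)$.
  \end{enumerate}
  Here $\alpha$ does not occur in the types of any other free variables.
\end{lemma}
\begin{proof}
  Part (a) is the abstraction property.

  For (b), define for maps $e:C\to C'$ and $p:C'\to C$ the transport
  $\tau[e,p]:\tau(C)\to\tau(C')$. It is $e$ at $\alpha$, the identity at
  parameters and componentwise at products. At $\tau_1\to\tau_2$ it is
  $g\mapsto\tau_2[e,p]\circ g\circ\tau_1[p,e]$. Put
  \[
    \step:=\abs{P\kappa}{P\bigl(\Abs\alpha{\abs\mu{
       \kappa\inst\sigma\,(N[e_\mu,p_\mu]\,(v\mu))}}\bigr)} .
  \]
  Suppose that $P$ realizes $(X,\mu)$ by means of $(Y,\mu')$ and $R$.
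  Write $e'$ and $p'$ for $e_{\mu'}$ and $p_{\mu'}$. Let $Q=F(R)$, and
  define $Q'\subseteq F(X)\times\sigma(Y)$ by letting $y\,Q'\,y'$ hold
  iff $y\,Q\,(p'y')$. If $y\,Q\,y'$, then the abstraction property gives
  $p_\mu(e_\mu y)\,Q\,p'(e'y')$, that is, $y\,Q'\,(e'y')$. So $e'$ turns
  $Q$-partners of any element into $Q'$-partners of it, and $p'$ does
  the converse. By induction on $\tau$, the same holds for
  $\tau[e',p']$ and $\tau[p',e']$ with respect to $\tau(Q)$ and
  $\tau(Q')$. Since $N(Q)$ relates $v\mu$ to $v\mu'$, it follows that
  $N(Q')$ relates $v\mu$ to $N[e',p'](v\mu')$, as required.

  For (c), apply (b) with constant $F$ and $\sigma$ to the package
  $\abs\kappa{\kappa\inst o z}$ for the constant type $o$.
\end{proof}

\paragraph{Counters and clocks.}
Let $\Cnt(\alpha)=\alpha\times(\alpha\to\alpha)\times
(\alpha\to\alpha\to\B)$, with components $0$, $S$ and $E$. A structure
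for $\Cnt$ is a \emph{counter of range $m$} if $E(S^i0)(S^j0)$ is the
truth value of $i=j$ for all $i,j<m$. It is \emph{cyclic of order $m$}
if $E(S^i0)(S^j0)$ is the truth value of $i\equiv j\pmod m$ for all $i$
and $j$. Both properties pass from a retract to the larger type, on
which we take $e0$, $e\circ S\circ p$ and $\abs{yy'}{E(py)(py')}$.

We use register machines that can clear, increment and copy a register,
jump if two registers are equal, print a stroke, and halt. The output is
the number of strokes printed. Say that $L(\vec a)$ \emph{suffices} for
$f$ if some such machine computes $f$, and on input $\vec a$ its number
of steps, its instruction labels and all its register contents are below
$L(\vec a)$. Register machines simulate Turing machines with elementary
overhead. So for every $f\in\cT_c$ some bound \eqref{eq-bound} suffices.

For a machine with $q$ registers, let $C=\alpha\to\dots\to\alpha\to o$,
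with one argument for the current label and $q$ for the registers. Given
$\mu:\Cnt$, define $G:C\to C$ as follows. The term $G\,g\,y_0\,\vec y$
finds the current instruction by comparing $y_0$ with the labels $S^i0$.
It returns $z$ if the machine halts, $s(g\,y_0'\,\vec y\,')$ if it prints,
and $g\,y_0'\,\vec y\,'$ otherwise. Here $y_0',\vec y\,'$ is the next
configuration, written with $0$ and $S$; for a jump, $E$ selects between
the two possible results. For $u:C^*$ we have the simple term
\[
  \run(\mu,u):=u\,G\,(\abs{y_0\vec y}{z})\;0\;
     (x_1\inst\alpha S\,0)\,(x_2\inst\alpha S\,0)\cdots 0\cdots 0
\]
of type $o$, whose last $q+1$ arguments are the initial configuration.
Induction on the number of remaining steps shows that
\begin{equation}\label{eq-run}
  \run(\mu,\num L)=f(\vec a)
\end{equation}
if $L=L(\vec a)$ suffices and $\mu$ is a counter of range $L$.

It remains to provide $\mu$ and $\num L$. For a numeral
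$\num i:(A\to A)^*$ and $\num2:A^*$ we have $\num i\,\num2=\num{2^i}$ at
type $A^*$. Put $A_0=A$ and $A_{i+1}=A_i\to A_i$. Adding the numerals
$x_i\inst{A_\ell}$ and applying the sum to $\ell$ copies of $\num 2$ gives
\begin{equation}\label{eq-clock}
  \text{a term of type $A^*$ with value }
  \num{2_\ell(\textstyle\sum\vec a)} .
\end{equation}
The instances are static if $\lev A\le k$ and $A$ has no variable of
level $k$. If $A$ is simple, so is the term.

\begin{definition}
  A function $g$ is \emph{available at level $n$} if, for every type
  $A=\neg A'$ of level at most $n$ with no free variable other than $o$,
  some term of type $A^*$ using instances from $D$ has the value
  $\num{g(\vec a)}$ for all $\vec a$.
\end{definition}

The main lemma says what one level contributes.

\begin{lemma}\label{lem-main}
  Let $D$ contain a quantifier-free non-static instance of level $n<k$.
  \begin{enumerate}
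  \item If the instance is tame, then $\cT_0\subseteq\cR_k(D)$.
  \item If it is wild, $n\ge1$, and $g$ is available at level $n+1$, then
    $\tow\circ\, g$ is available at level $n$.
  \item If it is wild, $g$ is available at level $n+1$, and
    $\tow\circ\, g$ suffices for $f$, then $f\in\cR_k(D)$.
  \end{enumerate}
\end{lemma}

We first draw the conclusion.

\begin{theorem}\label{thm-complete}
  We always have $\cS\subseteq\cR_k(D)$. Under the hypotheses of
  Theorem~\ref{thm-main}(c) we have $\cT_c\subseteq\cR_k(D)$.
\end{theorem}
\begin{proof}
  For the first claim, apply the simply typed term to the
  $x_i\inst A$; these instances are static. For $c=0$ the second claim
  is part (a) of the lemma. Otherwise let $n_1>\dots>n_c$ be the wild
  levels below $k$, let $f\in\cT_c$, and choose
  $g(\vec a)=2_\ell(\sum\vec a)$ so that $\tow^c\circ\, g$ suffices for
  $f$. By \eqref{eq-clock}, $g$ is available at level $k$. Availability
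  passes to lower levels, so $c-1$ applications of part (b) make
  $\tow^{c-1}\circ\, g$ available at level $n_c+1$. Now apply part (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-main}(a)]
  Let $N(\alpha)=\Cnt(\alpha)\times(\B\to\alpha\to\alpha\to\alpha)\times
  (\alpha\to o\to o)$, and call the two new components $\cond$ and
  $\diag$. Call a structure for $N$ \emph{standard of size $m$} if, up
  to isomorphism, it is a counter of range $m$ on the set of curried
  $m$-ary functions on $\Nat$, the elements $0,S0,\dots,S^{m-1}0$ are the
  $m$ projections in their natural order, and
  \[
    \cond\,b\,y\,y'=\abs{\vec v}{b(y\vec v)(y'\vec v)},\qquad
    \diag\,y\,v=y\,v\cdots v .
  \]
  A standard structure of size $1$ is definable on $o\to o$: take
  identities for $0$ and $S$, and let $E$ be constantly $\true$. Given a
  structure on $\alpha$, put $Zy=\abs{vv'}{\diag\,(yv)\,v'}$ for
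  $y:o\to\alpha$, and define a structure on $o\to\alpha$ by
  \begin{align*}
    0' &= \abs v{\cond\,(\abs{ww'}v)\,0\,0},\\
    S'y &= \abs v{\cond\,(Zy)\,0\,(S(yz))},\\
    E'yy' &= \text{if $Zy$ then $Zy'$ else if $Zy'$ then $\false$ else
       $E(yz)(y'z)$},\\
    \cond'\,b\,y\,y' &= \abs v{\cond\,b\,(yv)\,(y'v)},\qquad
    \diag'\,y\,v = \diag\,(yv)\,v .
  \end{align*}
  Suppose the given structure is standard of size $m$. Then $0'$ is the
  first projection and $Z0'=\true$. The other projections are the
  $y=\abs v{S^i0}$ for $i<m$, and they satisfy $Zy=\false$ and
  $yz=S^i0$. It follows that the new structure is standard of size $m+1$.

  Let $\sigma$ be the shape of the instance. It contains $\alpha$, is
  different from $\alpha$, and has no $\alpha$ to the left of an arrow.
  Suppose that $o\ret\alpha$. By (R2), $o$ is a retract of every subtype
  of $\sigma$, and the subtype immediately above an occurrence of
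  $\alpha$ is a retract of $\sigma$. That subtype has the form
  $\tau\to\alpha$, $\tau\times\alpha$ or $\alpha\times\tau$. Hence
  $F\ret\sigma$ for $F=o\to\alpha$ or for $F=o\times\alpha$. We include
  the two maps witnessing $o\ret\alpha$ among the components of our
  structures. By (R2) they yield maps witnessing $o\ret F$.

  If $F=o\to\alpha$, then $n\ge1$, as tame instances of level $0$ have no
  arrows. We use structures for $N(\alpha)$ and start from
  $\alpha=o\to o$. If $F=o\times\alpha$, we use structures for
  $N(\neg\alpha)$ and start from $\alpha=o$; the construction above
  applies because $\neg F\cong o\to\neg\alpha$. In both cases
  Lemma~\ref{lem-pack} gives a package realizing a standard structure of
  size $1$, and a term $\step$ that increases the size by one.

  Let $L=2_\ell(\sum\vec a)$ suffice for $f$. By \eqref{eq-clock} at the
  type of packages we can apply $\step$ $L$ times. We open the result by
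  Lemma~\ref{lem-pack}(a) and apply $\run$, with $\neg\alpha$ in place of
  $\alpha$ in the second case. Its argument $\num L$ is a simple term,
  again by \eqref{eq-clock}. The value is $f(\vec a)$ by \eqref{eq-run}.
\end{proof}

A wild shape may be as small as $\neg\alpha$. To obtain products and
function spaces from negation alone, we put additional structure on
$\alpha$.

\begin{definition}
  A type $A$ is \emph{rich} if it is equipped with retractions
  $\B\ret A$ and $A\times A\ret\neg A$. We write $\Ri(A)$ for the
  product of the types of the four maps involved.
\end{definition}

\begin{lemma}\label{lem-rich}
  In (a)--(c) let $\alpha$ be rich. The retractions claimed there are
  given by simple terms in a variable of type $\Ri(\alpha)$.
  \begin{enumerate}
  \item The type $\neg\alpha$ is rich, and $\alpha\ret\neg\alpha$.
  \item Every quantifier-free type in $\alpha$ and $o$ is a retract of
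    $\neg^d\alpha$ for all large $d$.
  \item If $\sigma$ is the shape of a wild instance, then
    $\neg^d\alpha\ret\sigma^d(\alpha)$ for all $d$.
  \item Every parameter $A=\neg A'$ is a retract of a rich parameter
    $\hat A$ that ends in $o$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  (a) We have $\B\ret\alpha\ret\alpha\times\alpha\ret\neg\alpha$, and
  \[
    \neg\alpha\times\neg\alpha\ret\B\to\neg\alpha\cong\neg(\B\times\alpha)
    \ret\neg(\alpha\times\alpha)\ret\neg\neg\alpha .
  \]

  (b) The types $\neg^d\alpha$ are rich and increase with respect to
  $\ret$, and $o\ret\B\ret\alpha$. For rich $Y$ we have
  $Y\times Y\ret\neg Y$ and
  $Y\to Y\ret Y\to\neg Y\cong\neg(Y\times Y)\ret\neg\neg Y$. The claim
  follows by induction on the type.

  (c) Every quantifier-free type $\tau$ in $\alpha$ and $o$ has $o$ as a
  retract, by (R2). We show by induction that $\alpha\ret\tau$ if
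  $\alpha$ occurs in $\tau$, and $\neg\alpha\ret\tau$ if it occurs to the
  left of an arrow. For an occurrence in a factor of a product, or in
  the target of an arrow, use (R2). If $\tau=\tau_1\to\tau_2$ with
  $\alpha$ in $\tau_1$, then $\alpha\ret\tau_1$ and $o\ret\tau_2$, so
  $\alpha\ret\neg\alpha\ret\tau$. Thus $\neg\alpha\ret\sigma(\alpha)$.
  Applying this to the rich type $\neg^d\alpha$ gives, inductively,
  $\neg^{d+1}\alpha\ret\sigma(\neg^d\alpha)\ret\sigma^{d+1}(\alpha)$.

  (d) Let $Y=A\times\neg A\times\B\times\neg\B$ and
  $X=\B\times\B\times\B\times\B\times Y$. All these factors end in $o$
  and hence are inhabited. So $\neg A$, $\neg\neg A$, $\neg\B$ and
  $\neg\neg\B$ are retracts of $\neg Y$, and by (R3) so are $A$ and $\B$.
  Since $X\times X$ has sixteen factors, four more uses of (R3) give
  \[
    X\times X\ret(\neg Y)^{16}\ret\B\to\B\to\B\to\B\to\neg Y\cong\neg X .
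  \]
  Also $\B\ret X$, so $X$ is rich. By (a), $\hat A=\neg X$ is rich and
  $A\ret X\ret\hat A$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem-main}(b) and (c)]
  Let $\sigma$ be the shape of the wild instance. All structures in this
  proof consist of a set $X$, a component in $\Ri(X)$ that makes it rich,
  and one further component $K$. By Lemmas~\ref{lem-pack}(b) and
  \ref{lem-rich}(a,c), we can pass on packages from $X$ to $\neg^dX$,
  for any fixed $d$, while transforming $K$ by any simple term. We can
  also start from any $\hat A$, by Lemma~\ref{lem-pack}(c). For if
  $n\ge1$, then $\hat A$ is usable. If $n=0$, then it is a
  quantifier-free type in $o$, and by Lemma~\ref{lem-ground} a retract
  of a usable type $\sigma^i(o)$.

  Suppose that $K:\alpha^*\to W$ for a parameter $W$. Choose $d$ with
  $\alpha\to\alpha\ret\neg^d\alpha$ and put
  \[
    K'u:=K\bigl((\cd u)\,\num2\bigr)\qquad\text{for }u:(\neg^d\alpha)^* .
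  \]
  Then $K'\num i=K\num{2^i}$. This defines a map from a type of packages
  to itself. Since $g$ is available at level $n+1$, we can apply it
  $g(\vec a)$ times. So we can turn a package for $K$ into a package for
  some $\tilde K$ with
  \begin{equation}\label{eq-tower}
    \tilde K\,\num1=K\,\num{\tow(g(\vec a))} .
  \end{equation}

  For (b), let $A=\neg A'$ be a parameter. Take $W=A^*$ and start from
  $\hat A$, with the cast $\hat A^*\to A^*$ as $K$. Let $P$ be the
  resulting package for $\tilde K$. By Lemma~\ref{lem-pack}(a) and
  \eqref{eq-tower}, the term
  \[
    \abs{h^{A\to A}\,y^{A}\,w^{A'}}
       {P\bigl(\Abs\alpha{\abs\mu{\mu\mathsf R\,\num1\,h\,y\,w}}\bigr)}
  \]
  of type $A^*$ has the value $\num{\tow(g(\vec a))}$.

  For (c) we first need a large counter. Let $(0,S,E)$ be cyclic of order
  $m$ on $\alpha$, and let $u:(\alpha\to\B)^*$ be a numeral $\num L$ with
  $L\ge m$. For $\varphi,\psi:\alpha\to\B$ define
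  \begin{align*}
    \mathsf{all}\,\varphi &:=
      u\,\bigl(\abs{hy}{\varphi y\wedge h(Sy)}\bigr)\,(\abs y\true)\,0,\\
    \mathsf{carry}\,\varphi\,w &:=
      u\,\bigl(\abs{hy}{Eyw\vee(\varphi y\wedge h(Sy))}\bigr)\,
      (\abs y\true)\,0,\\
    0' &:= \abs w\false,\\
    S'\varphi &:= \abs w{\varphi w\oplus\mathsf{carry}\,\varphi\,w},\\
    E'\varphi\psi &:= \mathsf{all}\,(\abs w{\varphi w\leftrightarrow\psi w}),
  \end{align*}
  where $\oplus$ is exclusive or. Say that $\varphi$ codes a number below
  $2^m$ if, for every $i$, $\varphi(S^i0)$ is the truth value given by
  its binary digit in position $i\bmod m$. For such $\varphi$, the value
  $\mathsf{all}\,\varphi$ is the conjunction of all $m$ digits, and
  $\mathsf{carry}\,\varphi\,(S^i0)$ is the conjunction of the digits
  below position $i\bmod m$. So on codes, $S'$ adds one modulo $2^m$ and
  $E'$ tests equality. Thus $(0',S',E')$ is cyclic of order $2^m$.

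  Consider now structures with $K:\alpha^*\to\Cnt(\alpha)$. Say that $K$
  has order $m$ if $K\num L$ is cyclic of order $m$ for every $L\ge m$.
  Start from $\hat A$ for $A=\neg o$, with $E$ constantly $\true$; this
  has order $1$. Choose $d$ so that $\alpha$ and $\alpha\to\B$ are
  retracts of $\neg^d\alpha$. Given $u:(\neg^d\alpha)^*$, cast it to
  $\alpha^*$ and apply $K$. Then apply the preceding construction, using
  the cast of $u$ to $(\alpha\to\B)^*$, and transfer the resulting
  counter to $\neg^d\alpha$. This defines $K'u$, and $K'$ has order $2^m$
  if $K$ has order $m$. Applying this step $g(\vec a)$ times, we obtain a
  package for a $K$ of order $L=\tow(g(\vec a))$.

  Finally choose $d$ so that $\alpha$ and the type $C$ of the machine are
  retracts of $\neg^d\alpha$. Pass once more to $\neg^d\alpha$, now with
  \[
    K'u:=\run\bigl(K(\cd u),\cd u\bigr)\;:\;o .
  \]
  By \eqref{eq-run}, $K'\num L=f(\vec a)$. From \eqref{eq-tower} with
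  $W=o$ we get a package $P$ for some $\tilde K$ with
  $\tilde K\num1=f(\vec a)$. Hence
  $P(\Abs\alpha{\abs\mu{\mu\mathsf R\,\num1}})$ has the value $f(\vec a)$.
\end{proof}

\section{Soundness}

For the upper bound we allow outputs of type $\nat_j$ for any $j<k$. Up
to and including Theorem~\ref{thm-sound}, $o$ is therefore a variable of
level $j$. The idea is to normalize in stages, one for each block of
levels between two wild ones. Within a stage, variables are weighted so
that instantiation cannot raise the rank of a type. The size $|r|$ of a
term counts all its nodes, including those of the types written in it.

\begin{proposition}\label{prop-preserve}
  If all instances of level $n$ in a term are tame, the same holds for
  its reducts. If all instances of levels below $k$ are static, the same
  holds for its reducts.
\end{proposition}
\begin{proof}
  A new instance has the form $(n,\sigma[\beta_m:=\rho])$, where
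  $(n,\sigma)$ and $(m,\rho)$ are old ones. If $m>n$, then $\beta_m$ does
  not occur in $\sigma$. If $m<n$, then $\rho$ has no variable of level
  $n$, so tame instances stay tame and static ones static. Let $m=n$. If
  both instances are tame, no variable of level $n$ ends up to the left
  of an arrow. If both are static, the result is $(n,\sigma)$ or
  $(n,\rho)$.
\end{proof}

Given $m\ge-1$, call a type \emph{small} if its level is at most $m$, and
\emph{large} otherwise. A redex $re$ is large if the type of $r$ is.

\begin{proposition}\label{prop-subformula}
  Let $r$ have a small type and no large redex, and let each free
  variable of $r$ have a small type or the type $\nat_m$. Then all
  subterms of $r$, except variables of the latter kind, have small types.
\end{proposition}
\begin{proof}
  Use induction on $r$. If $r$ is an introduction, its immediate subterms
  and the term variable it binds, if any, have small types. Otherwise
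  $r=r_0e_1\cdots e_\ell$, where $r_0$ is a variable or $r_0e_1$ is a
  redex. Either $r_0$ has a small type, or it is a variable of type
  $\nat_m$. In the second case $\ell\ge1$, and $r_0e_1$ has a small type
  $\sigma^*$. Eliminations do not raise levels, so all longer initial
  parts of $r$, and all terms among the $e_i$, have small types. Apply
  the induction hypothesis to these arguments, and to $r_0$ if it is an
  introduction.
\end{proof}

\begin{lemma}[One stage]\label{lem-stage}
  There is a constant $b$, depending only on $k$, with the following
  property. Let $s:o\to o,\,z:o\vdash r:o$, with all type variables of
  level at most $k$. Suppose that all instances in $r$ of level above $m$
  are tame, and that all types written in $r$ have size at most $h$,
  where $h\ge3$. If $|r|,h\le N$, then a reduct of $r$ without large
  redexes can be computed in time $2_{bh}(N)$.
\end{lemma}
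\begin{proof}
  Put $w_n=(n+2)h$. Give small types the rank $0$, and for large types
  define
  \begin{align*}
    \rk\alpha_n &= w_n, &
    \rk(\sigma\to\tau) &= \max(\rk\sigma+1,\rk\tau),\\
    \rk(\all\alpha\tau) &= \max(1,\rk\tau), &
    \rk(\sigma\times\tau) &= \max(\rk\sigma,\rk\tau).
  \end{align*}
  The large types are exactly those of positive rank. If all free and
  bound variables of $\rho$ have level at most $n$, then
  $\rk\rho<w_n+|\rho|$.

  Call $(n,\sigma)$ \emph{admissible} if $\rk\sigma\le\rk\alpha_n$. Every
  instance in $r$ is admissible. For $n\le m$ both ranks are $0$. For
  $n>m$ the instance is tame. The left side $\rho$ of any arrow in
  $\sigma$ then has only variables of level below $n$, so
  $\rk\rho+1\le w_{n-1}+h=w_n$. Induction on the subtypes of $\sigma$
  gives $\rk\sigma\le w_n$.

  If $(n,\sigma)$ is admissible, then
  $\rk(\tau[\alpha_n:=\sigma])\le\rk\tau$. This follows by induction on
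  $\tau$, because small types stay small and the clauses above are
  monotone. Consequently all instances in reducts of $r$ are admissible,
  and in these reducts an elimination never raises the rank of the type.
  The types written in $r$ and in its context have rank below
  $w_k+h=(k+3)h$. By induction on subterms, every subterm of $r$ has a
  type of rank at most $(k+3)h$.

  Let the \emph{degree} of a redex $te$ be the rank of the type of $t$.
  Fix $d\ge1$, and consider terms with admissible instances and with all
  redexes of degree at most $d$. Define a reduct $t^\circ$ of such a term
  by recursion. The operation fixes variables, types, $\mathsf L$ and
  $\mathsf R$, and commutes with introductions. The term $(te)^\circ$ is
  the contractum of $t^\circ e^\circ$ if this is a redex of degree $d$,
  and is $t^\circ e^\circ$ otherwise.

  We show by induction that all redexes in the result have degree below
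  $d$. The only case to consider is that $t^\circ e^\circ$ is a redex. Its
  degree is at most $d$. Indeed, either $te$ was already a redex, or $t$
  is an elimination and $t^\circ$ is the contractum of a redex of degree
  $d$, whose type has rank at most $d$. If the degree is below $d$, we
  are done. If it equals $d$, we contract, and there are three cases.
  A projection leaves a subterm. A type substitution creates no redex and
  raises no degree. A substitution for a term variable of type $\sigma$
  creates only redexes of degree $\rk\sigma$, and $\rk\sigma<d$ because
  the abstraction has a large type $\sigma\to\tau$ of rank $d$.

  The contractum of $t^\circ e^\circ$ has size at most
  $|t^\circ|\cdot|e^\circ|$, so $|t^\circ|\le2^{|t|}$ by induction. The
  types and ranks of subterms can be computed in elementary time. Hence
  $t^\circ$ can be computed in time bounded by one fixed elementary
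  function of $|t|+h$. Applying the operation for $d=(k+3)h,\dots,1$ in
  turn proves the lemma.
\end{proof}

\begin{theorem}\label{thm-sound}
  Let $j<k$, and let $t:\nat_k\to\dots\to\nat_k\to\nat_j$ represent $f$
  and use only instances from $D$. If $D$ has exactly $c$ wild levels $n$
  with $j\le n<k$, then $f\in\cT_c$.
\end{theorem}
\begin{proof}
  Let $u$ be the normal form of $t\,\vec x\inst o\,s\,z$. It does not
  depend on the input. By Proposition~\ref{prop-subformula} with $m=k$,
  the only instances of level at least $k$ in $u$ are those applied to
  the $x_i$. Moreover, $u$ has no type variable of level above $k$, and
  those of level $k$ are free. Replace the latter by $o$. The instances
  of level $k$ are now static, and the others are unchanged. The term
  $u[\vec x:=\num{\vec a}]$ reduces to $s^{f(\vec a)}z$. Its size is
  $O(1+\sum\vec a)$, and the types written in it have size bounded by a
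  constant.

  Let $m_1>\dots>m_c$ be the wild levels in question, and put
  $m_{c+1}=j-1$. We apply Lemma~\ref{lem-stage} for $m=m_1,\dots,m_{c+1}$
  in turn. In the first stage its hypothesis holds by
  Proposition~\ref{prop-preserve}. As $h$ is constant there, this stage
  takes elementary time.

  After stage $i\le c$ all subterms have types of level at most $m_i$, by
  Proposition~\ref{prop-subformula}. So no instance of level at least
  $m_i$ is left. The remaining instances of level above $m_{i+1}$ are
  tame, again by Proposition~\ref{prop-preserve}. If $N\ge3$ bounds the
  size of the current term, we take $h=N$, and the next stage needs time
  at most $2_{bN}(N)\le\tow((b+1)N)$. The total time is therefore within
  a bound \eqref{eq-bound}.

  In the last stage $o$ is large. A term of type $o$ without large
  redexes cannot have a redex at its head, since eliminations lead from
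  small types to small types. So it is $z$, or it is $sr$ with $r$ of the
  same kind. The final term is therefore $s^{f(\vec a)}z$.
\end{proof}

From now on $o$ has level $0$ again. If all levels are static, the
quantifiers can be replaced by finite products.

\begin{theorem}\label{thm-static}
  If all levels of $D$ below $k$ are static, then $\cR_k(D)\subseteq\cS$.
\end{theorem}
\begin{proof}
  Form $u$ as in the previous proof. By Proposition~\ref{prop-preserve},
  all its instances are static. We define finite sets
  $U_0\subseteq\dots\subseteq U_k$ of quantifier-free types in $o$. An
  environment $\eta$ assigns a member of $U_n$ to each variable of level
  $n$. The translation $\sem\tau\eta$ replaces variables according to
  $\eta$, commutes with $\to$ and $\times$, and satisfies
  \[
    \sem{\all{\alpha_n}\tau}\eta=\prod_{A\in U_n}\sem\tau\eta[\alpha_n:=A].
  \]
  Put $U_0=\{o\}$. Obtain $U_n$ from $U_{n-1}$ by adding all
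  $\sem\sigma\eta$, where $(n,\sigma)$ is used in $u$ and $\sigma$ has no
  variable of level $n$. These types depend only on
  $U_0,\dots,U_{n-1}$, and there are finitely many of them.

  Call a term \emph{covered} if $\sem\sigma\eta\in U_n$ for all its
  instances $(n,\sigma)$ and all $\eta$. The term
  $u[\vec x:=\num{\vec a}]$ is covered. So are its reducts, because
  $\sem{\tau[\alpha:=\sigma]}\eta=\sem\tau\eta[\alpha:=\sem\sigma\eta]$.
  Translate covered terms by turning $\Abs{\alpha_n}r$ into the tuple of
  the $\sem r\eta[\alpha_n:=A]$ for $A\in U_n$, and $r\inst\sigma$ into
  the component of $\sem r\eta$ with index $\sem\sigma\eta$. This commutes
  with substitution and so preserves conversion. A numeral of type
  $\nat_k$ becomes the tuple of the corresponding numerals of the types
  $A^*$ for $A\in U_k$.

  By Lemma~\ref{lem-ground}, all $A\in U_k$ are retracts of one $O_\ell$.
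  In the translation of $u$, replace each $x_i$ by the tuple of casts of a
  new variable $y_i:O_\ell^*$. The resulting simply typed term has the
  value $f(\vec a)$ at $\vec y=\num{\vec a}$. Its type and the types of
  its free variables contain no products, so its normal form contains
  none. Abstracting $\vec y$, $s$ and $z$ shows that $f\in\cS$.
\end{proof}

Theorems~\ref{thm-complete}, \ref{thm-sound} and \ref{thm-static}
together prove Theorem~\ref{thm-main}. To separate $\cS$ from $\cT_0$ we
recall the usual finite-model argument \cite{hilkan96,nguy19}.

\begin{lemma}\label{lem-finite}
  Neither the subtraction $\max(a-b,0)$ nor $\min(a,b)+1$ is in $\cS$.
\end{lemma}
\begin{proof}
  Let $f\in\cS$ be binary. Interpret $o$ by the integers modulo $2$, with
  their successor and zero. As $A^*$ denotes a finite set, there are
  $a<a'$ whose numerals have the same value. Then
  $f(a,b)\equiv f(a',b)\pmod2$ for all $b$. This fails for the first
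  function at $b=a'-1$, and for the second at $b=a+1$.
\end{proof}

\begin{corollary}\label{cor-main}
  Let $j<k$.
  \begin{enumerate}
  \item With all tame instances, the functions representable from
    $\nat_k$ to $\nat_j$ are exactly the elementary ones.
  \item With all instances, they are exactly those in $\cT_{k-j}$, with or
    without products.
  \item Without products, $\cR_2(D)=\cE_3$ if $D$ consists of the static
    instances and the renamings of $(1,\beta_0\to\alpha_1)$. On the other
    hand, for every product-free discipline $\cR_1(D)$ is $\cS$ or
    $\cT_1$, and hence is not $\cE_3$.
  \item Subtraction is not representable in the system of
    \cite{aehjoh05} if quantifiers of level $0$ are instantiated by
    variables only.
  \end{enumerate}
\end{corollary}
\begin{proof}
  In (a) and (b) the upper bound is Theorem~\ref{thm-sound}. For the lower
  bound, apply Theorem~\ref{thm-main}(c) to $k-j$ and raise the level of
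  every variable by $j$. For (c), note that $(1,\beta_0\to\alpha_1)$ is
  tame and not static, whereas a product-free instance of level $0$ is
  static or wild. In (d) all instances are static, so
  Theorem~\ref{thm-static} and Lemma~\ref{lem-finite} apply.
\end{proof}

It is natural to ask whether every discipline gives $\cS$ or one of the
classes $\cT_c$. For $k=1$ this is so, because level $0$ is plain. For
$k\ge2$ it is false, and Theorem~\ref{thm-main}(c) needs its hypothesis.
The counterexample uses a type whose elements can hold a number and print
it, but cannot be tested.

\begin{proposition}
  Let $\pi=\all{\beta_0}{((\beta_0\to\beta_0)\to\beta_0)\to\beta_0}$, and
  let $D$ consist of the static instances and the renamings of
  $(1,\pi\times\alpha_1)$. Then $\cS\subsetneq\cR_k(D)\subsetneq\cT_0$ for
  every $k\ge2$.
\end{proposition}
\begin{proof}
  The inclusions hold by Theorems~\ref{thm-complete} and \ref{thm-sound}.
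  We show that $\min(a,b)+1$ is representable and that subtraction is not.

  Define $p_0:\pi$, $\suc:\pi\to\pi$ and $\mathsf{out}:\pi\to o$ by
  \begin{gather*}
    p_0=\Abs\beta{\abs F{F(\abs yy)}},\qquad
    \suc\,p=\Abs\beta{\abs F{F(\abs y{p\inst\beta F})}},\\
    \mathsf{out}\,p=p\inst o(\abs g{s(gz)}).
  \end{gather*}
  Then $\mathsf{out}(\suc^ip_0)$ has the value $i+1$. We use packages for
  $n=1$ with components $y_0:\alpha$, $N:\alpha\to\alpha$ and
  $H:\alpha\to\pi$. Start from $\alpha=o$, with $y_0=z$, $N$ the identity
  and $H$ constantly $p_0$. Pass from $\alpha$ to the usable type
  $\pi\times\alpha$ by
  \[
    y_0'=\pair{p_0}{y_0},\qquad N'\pair py=\pair{\suc(Hy)}{Ny},\qquad
    H'\pair py=p .
  \]
  We have $H'y_0'=p_0$ and $H'(N'^{\,b+1}y_0')=\suc(H(N^by_0))$. So after
  $a$ steps $H(N^by_0)=\suc^{\min(a,b)}p_0$. Iterate the step with $x_1$,
  and open the package with $\mathsf{out}(H(x_2\inst\alpha Ny_0))$. By
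  Lemma~\ref{lem-pack} this represents $\min(a,b)+1$, which is not in
  $\cS$.

  For the second claim we use a finite, unary version of the relational
  model of \cite{rey83}. Types denote finite partial orders, and arrows
  denote the monotone maps, ordered pointwise. Products are chosen so
  that $X\times Y$ is $Y$ itself whenever $X$ is a singleton. Let
  $U_0\subseteq U_1\subseteq\cdots$ be finite sets of finite partial
  orders. An environment $\eta$ assigns to each variable of level $n$ a
  pair $(X,Q)$ with $X\in U_n$ and $Q\subseteq X$. Let $\bar\eta$ arise
  from $\eta$ by enlarging every $Q$ to $X$.

  Under $\eta$ every type gets an order and a subset of it. For an arrow
  type the subset consists of the maps that respect the subsets, and for
  a product it is defined componentwise. The order of
  $\all{\alpha_n}\tau$ consists of the families $(y_X)_{X\in U_n}$ such
  that, for all $(X,Q)$, the element $y_X$ lies in the subset of $\tau$
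  under $\bar\eta[\alpha_n:=(X,Q)]$. They are ordered pointwise. The
  subset of $\all{\alpha_n}\tau$ consists of those families that also
  satisfy this condition with $\eta$ in place of $\bar\eta$. By induction
  on types, the order depends only on $\bar\eta$, and under $\bar\eta$ the
  subset is the whole order.

  Call a term covered if, for each of its instances $(n,\sigma)$, the
  order of $\sigma$ is always in $U_n$. By the last observation, the
  interpretation commutes with the substitution of such $\sigma$. By
  induction on covered terms, each has a value that is monotone in the
  free variables and respects the subsets of every environment. In the
  case $\Abs\alpha r$, the latter property of $r$ under
  $\bar\eta[\alpha:=(X,Q)]$ shows that the family of values of $r$ belongs
  to the required order. Reduction preserves being covered, and preserves
  values.

  Take $U_0=\{\mathbf2\}$, where $\mathbf2=\{\bot<\top\}$. The order
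  $\mathbf2\to\mathbf2$ is a chain of three elements. So there are four
  monotone maps $F$ from it to $\mathbf2$, namely $g\mapsto v$ and
  $g\mapsto gv$ for $v\in\mathbf2$. Both maps for a given $v$ lie in the
  subset determined by $Q=\{v\}$, so every element of $\pi$ sends them to
  $v$. Thus $\pi$ has just one element, the value of $p_0$, and
  $\pi\times\alpha_1$ has the same order as $\alpha_1$.

  Now let $t$ represent a binary function $f\in\cR_k(D)$. Choose
  $U_1,U_2,\dots$ to accommodate the static instances of $t$, as in the
  proof of Theorem~\ref{thm-static}. Then $t$ is covered. Interpret $o$ by
  $\mathbf2$, $z$ by $\bot$, and $s$ by the constant map $\top$, so that
  $s^iz$ has the value $\bot$ only for $i=0$. Since $\nat_k$ is finite,
  there are $a<a'$ whose numerals have the same value. Then $f(a,a)=0$
  holds iff $f(a',a)=0$, and so $f$ is not subtraction.
\end{proof}

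We leave open which further classes arise from disciplines that are not
plain.

\end{document}
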